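\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem S}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Open Boolean subgroups of $F'$-groups]{An elementary proof that $F'$-groups of countable pseudocharacter have open Boolean subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54H11, 54G05}

\begin{abstract}
Sipacheva proved that every paracompact finite-dimensional $F$-group of countable pseudocharacter has an open Boolean subgroup. Reznichenko and Sipacheva later removed paracompactness. Both arguments rest on fixed-point theorems for Stone--\v Cech extensions of homeomorphisms of finite-dimensional spaces. We give a short direct proof that uses only the existence of continuous prenorms. It needs neither paracompactness nor finite dimension, and it works for $F'$-groups. We also give direct proofs of the other theorems of Sipacheva's paper.
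\end{abstract}

\maketitle

\section{Introduction}

Spaces are Tychonoff and topological groups are Hausdorff. A space is an \emph{$F$-space} if disjoint cozero sets in it are completely separated. It is an \emph{$F'$-space} if disjoint cozero sets have disjoint closures. Every $F$-space is an $F'$-space. An \emph{$F$-group} (\emph{$F'$-group}) is a topological group that is an $F$-space ($F'$-space). A topological group has \emph{countable pseudocharacter} if $\{1\}$ is a $G_\delta$-set, and it is \emph{Boolean} if $x^2=1$ for all $x$.

\subsection*{Known results}
Malykhin \cite{M} proved that every extremally disconnected group has an open Boolean subgroup. See \cite{A} for a derivation from Frol\'\i k's fixed-point theorem. Our subject is the following main theorem of Sipacheva's paper \cite{S}.

\begin{known}[{\cite[Theorem 1]{S}}]
Every paracompact $F$-group $G$ of countable pseudocharacter with $\dim G<\infty$ contains an open Boolean subgroup with the same properties.
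\end{known}

The proof in \cite{S} extends inversion to $\beta G$. It applies the Hart--Vermeer theorem \cite{HV} on fixed-point sets in finite-dimensional compact $F$-spaces, and van Douwen's theorem \cite{vD} on fixed-point-free homeomorphisms of finite-dimensional paracompact spaces. It also uses the $C^*$-embedding of cozero sets in $F$-spaces and subspace theorems for paracompactness and covering dimension.

The strongest earlier result that we know of is due to Reznichenko and Sipacheva \cite{RS}. They extended van Douwen's theorem to spaces with a suitable coarser paracompact topology. They deduced that every finite-dimensional $F$-group of countable pseudocharacter has an open Boolean subgroup. Finite dimension cannot be dropped from the general fixed-point theorems behind this approach \cite{vD,HV}.

\subsection*{What is new}
We give an elementary proof of a stronger statement.

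\begin{theorem}\label{main}
Let $G$ be an $F'$-group.
\begin{enumerate}
\item[(a)] For every $G_\delta$-set $Q\ni 1$ there is a neighbourhood $W$ of $1$ such that $x^2\in Q$ for all $x\in W$.
\item[(b)] If $G$ has countable pseudocharacter, then $G$ has an open Boolean subgroup.
\end{enumerate}
\end{theorem}

Theorem S follows at once: an open subgroup is clopen, and all the properties listed in Theorem S pass to clopen subspaces.

The proof applies the definition of an $F'$-space twice. It uses no compactification, dimension theory or fixed-point theorem. Its only outside ingredient is the textbook Birkhoff--Kakutani lemma, which the proof in \cite{S} also uses. Recall that a \emph{prenorm} is a function $p\colon G\to[0,\infty)$ with $p(1)=0$, $p(x^{-1})=p(x)$ and $p(xy)\le p(x)+p(y)$. The lemma \cite[Lemma 3.3.10]{AT} says that if $U_n$ are symmetric open neighbourhoods of $1$ with $U_{n+1}U_{n+1}\subset U_n$, then some continuous prenorm $p$ satisfies $\{p<2^{-n}\}\subset U_n$ for all $n$. In particular,
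\begin{equation}\label{pre}
\text{every $G_\delta$-set $Q\ni1$ contains $p^{-1}(0)$ for some continuous prenorm $p$.}
\end{equation}

Section 2 contains the whole proof of Theorem \ref{main}. Section 3 is a supplement that reproves the remaining theorems of \cite{S}.

\section{Proof of Theorem \ref{main}}

(a) Choose $p$ as in \eqref{pre}.

\medskip\noindent
\emph{Step 1: near $1$, being close is an equivalence relation.}
The shells
\[
S_n=\{x\in G: 3^{-n}<p(x)<3\cdot 3^{-n}\},\qquad n\ge1,
\]
are pairwise disjoint. The union of the even shells and the union of the odd shells are preimages under $p$ of open subsets of $\mathbb R$, so they are disjoint cozero sets. Hence some neighbourhood $O$ of $1$ misses one of them. Thus $O\cap S_n=\varnothing$ for all $n$ in an infinite set $I$.

Take a continuous $u\colon G\to[0,1]$ with $u(1)=1$ whose cozero set $C$ satisfies $CC\subset O$. Put $v(x)=u(x)u(x^{-1})$ and $V=\{v>0\}$. Then $V$ is a symmetric open neighbourhood of $1$ with $VV\subset O$. For $n\in I$ and $x,y\in V$, write
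\[
x\sim_n y\quad\text{if}\quad p(x^{-1}y)\le 3^{-n}.
\]
This relation is reflexive and symmetric. It is also transitive. Indeed, if $x\sim_n y\sim_n z$, then $p(x^{-1}z)\le 2\cdot3^{-n}$. But $x^{-1}z$ lies in $O$ and so not in $S_n$, which forces $p(x^{-1}z)\le3^{-n}$. The equivalence classes $[x]_n$ are open because $p$ is continuous.

\medskip\noindent
\emph{Step 2: compare $x$ with $x^{-1}$.}
For each $n\in I$ fix any linear order on the set of classes of $\sim_n$. For $x\in V$ put
\[
s_n(x)=\begin{cases}
1&\text{if }[x]_n>[x^{-1}]_n,\\
0&\text{if }[x]_n=[x^{-1}]_n,\\
-1&\text{if }[x]_n<[x^{-1}]_n.
\end{cases}
\]
Each $s_n$ is locally constant, and $s_n(x^{-1})=-s_n(x)$. Define
\[
f(x)=v(x)\sum_{n\in I}3^{-n}s_n(x)\quad(x\in V),\qquad f(x)=0\quad(x\notin V).
\]
The function $f$ is continuous on $V$ by uniform convergence, and at points outside $V$ because $|f|\le v$. Also $f(x^{-1})=-f(x)$, so inversion interchanges the disjoint cozero sets $\{f>0\}$ and $\{f<0\}$. Some symmetric neighbourhood $W\subset V$ of $1$ misses one of these sets, and therefore misses both.

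Let $x\in W$. Then $\sum_{n\in I}3^{-n}s_n(x)=0$. A first nonzero term could not be cancelled by the later ones, since $\sum_{m>n}3^{-m}<3^{-n}$. So $s_n(x)=0$ for all $n\in I$. This means $x^{-1}\sim_n x$, that is, $p(x^2)\le3^{-n}$, for all $n\in I$. Hence $p(x^2)=0$ and $x^2\in Q$.

\medskip
(b) We finish as in the standard proof of Malykhin's theorem. Apply (a) with $Q=\{1\}$, and choose a neighbourhood $U$ of $1$ with $UU\subset W$. For $x,y\in U$ we have $x^2=y^2=(xy)^2=1$, so $xy=yx$. The subgroup generated by $U$ is therefore Boolean. It is open because it contains $U$. \qed

\begin{remark}
Countable pseudocharacter is needed in (b). Give $\mathbb Z^{\omega_1}$ the topology generated by the $G_\delta$-sets of the product topology. This group is nondiscrete and torsion-free, and all its cozero sets are clopen.
\end{remark}

\section{Supplement: the other theorems of \cite{S}}

A space is \emph{basically} (\emph{extremally}) \emph{disconnected} if the closure of every cozero (open) set is open. Such spaces are $F'$-spaces. In a countable space every open set is a cozero set, so a countable $F'$-space is extremally disconnected. A point is a \emph{$P$-point} if every continuous real function is constant near it. A space is a \emph{$P$-space} if all its points are $P$-points, or equivalently if all its $G_\delta$-sets are open.

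A quotient homomorphism $\pi$ of topological groups is open, so $\pi^{-1}(\overline A)=\overline{\pi^{-1}(A)}$ for every $A$. Hence basic disconnectedness and the $F'$ property pass to quotient groups.

\subsection*{Lindel\"of groups}

\begin{proposition}\label{lind}
A Lindel\"of $F'$-group $G$ that is not a $P$-space has a nondiscrete quotient of countable pseudocharacter with an open Boolean subgroup $H$. The group $H$ is Lindel\"of, and it is basically disconnected if $G$ is.
\end{proposition}

\begin{proof}
As in \cite{S}, we factor out a nonopen normal $G_\delta$-subgroup. By \eqref{pre} there is a continuous prenorm $p$ such that the closed subgroup $K=p^{-1}(0)$ is not open. The closed normal subgroup $N=\bigcap_{g\in G}gKg^{-1}$ is then not open, so $G/N$ is nondiscrete.

Since $G$ is Lindel\"of, some sequence $(g_n)$ is dense for the continuous pseudometric $d(g,h)=p(g^{-1}h)$. We have
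\[
|p(g^{-1}xg)-p(h^{-1}xh)|\le 2d(g,h).
\]
So $N$ is the common zero set of the prenorms $x\mapsto p(g_n^{-1}xg_n)$. These descend to continuous functions on $G/N$ whose only common zero is the identity. Thus $G/N$ has countable pseudocharacter, and Theorem \ref{main}(b) gives $H$. The last assertion holds because $H$ is clopen in $G/N$.
\end{proof}

This contains Theorem 2 of \cite{S}. A nondiscrete group of countable pseudocharacter is not a $P$-space, so Corollary 2 of \cite{S} also follows: there is a Lindel\"of basically disconnected group that is not a $P$-space if and only if there is a nondiscrete Boolean Lindel\"of basically disconnected group of countable pseudocharacter. For a version for $\omega$-representable groups, see \cite{RS}.

\subsection*{Free groups}
Let $F(X)$, $A(X)$ and $B(X)$ be the free, free Abelian and free Boolean topological groups of $X$ in the sense of Graev. Each contains $X$ as a generating subspace, with a chosen base point $e\in X$ as the identity. Every continuous map from $X$ to a topological group of the corresponding kind that sends $e$ to the identity extends to a continuous homomorphism. Up to topological isomorphism, these groups do not depend on $e$. Algebraically they are free on $X\setminus\{e\}$.

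We recall a standard fact. Suppose $X$ is a $P$-space and $G$ is one of these three groups. The $G_\delta$-sets of $G$ generate a finer group topology that induces the original topology on $X$. By the universal property it equals the topology of $G$. So $G$ is a $P$-space, and in particular an $F'$-space.

\begin{proposition}[{\cite[Theorem 4]{S}}]
Each of $F(X)$ and $A(X)$ is an $F'$-space if and only if $X$ is a $P$-space.
\end{proposition}

\begin{proof}
Sufficiency was just shown. Suppose that $G=F(X)$ or $G=A(X)$ is an $F'$-space, and let $f\colon X\to\mathbb R$ be continuous. Extend $f-f(e)$ to a continuous homomorphism $\varphi\colon G\to\mathbb R$. Inversion interchanges the disjoint cozero sets $\{\varphi>0\}$ and $\{\varphi<0\}$, so some neighbourhood of the identity misses both. Hence $\ker\varphi$ is open and $f$ is locally constant.
\end{proof}

\begin{proposition}[{\cite[Theorem 3]{S}}]\label{bool}
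Let $B(X)$ be an $F'$-space, and let $a\in X$ be a non-$P$-point. Then all other points of $X$ are $P$-points. Moreover, $X$ has a countable quotient $Z$ with exactly one nonisolated point such that $B(Z)$ is an extremally disconnected quotient of $B(X)$.
\end{proposition}

\begin{proof}
Take $a$ as the base point. Let $M$ be the Boolean group of measurable subsets of $[0,1]$ modulo null sets, normed by Lebesgue measure. For continuous $f\colon X\to[0,1]$ with $f(a)=0$, the map $x\mapsto[0,f(x)]$ extends to a continuous homomorphism $B(X)\to M$. Composing with the measure gives a continuous prenorm $p_f$ with $p_f(x+y)=|f(x)-f(y)|$ for $x,y\in X$.

Suppose $b\ne a$ is another non-$P$-point. Choose a continuous $f\colon X\to[0,1]$ that vanishes at $a$ and near $b$, but not on any neighbourhood of $a$. Choose $g$ in the same way with $a$ and $b$ interchanged. The elements $a+x$, with $x$ near $a$ and $f(x)>0$, show that $0$ is in the closure of $\{p_f>p_g\}$. The elements $b+y$, with $y$ near $b$ and $g(y)>0$, show that $0$ is in the closure of $\{p_g>p_f\}$. This contradicts the $F'$ property.

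Now fix a continuous $f\colon X\to[0,1]$ that vanishes at $a$ but not on any neighbourhood of $a$. Put $q(x)=n$ if $2^{-n-1}<f(x)\le2^{-n}$, and $q(x)=\infty$ if $f(x)=0$. For finite $n$ the set $q^{-1}(n)$ is clopen, because it misses a neighbourhood of $a$ and $f$ is locally constant at all other points. Give $Z=q(X)$ the quotient topology. Its finite points are clopen and $\infty$ is not isolated. In particular, $Z$ is Tychonoff.

Take $\infty$ as the base point of $Z$, and extend $q$ to a continuous epimorphism $\pi\colon B(X)\to B(Z)$. The natural map $X\to B(X)/\ker\pi$ factors through a continuous map on $Z$. The extension of that map to $B(Z)$ is a continuous inverse of the induced bijection $B(X)/\ker\pi\to B(Z)$. Thus $B(Z)$ is a quotient of $B(X)$. It is a countable $F'$-space, hence extremally disconnected.
\end{proof}

A free ultrafilter $\mathcal U$ on $\omega$ is \emph{selective} if every $2$-colouring of $[\omega]^2$ has a homogeneous set in $\mathcal U$. Equivalently, for any sets $E_i\in\mathcal U$ there is $D\in\mathcal U$ such that $j\in E_i$ whenever $i<j$ are in $D$; see \cite[Lemma 9.2 and its proof]{J}.

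In \cite{S} the next result is deduced from \cite{S13} and from the classical construction of extremally disconnected groups from selective ultrafilters, which goes back to Sirota (see \cite[Theorem 5.1]{Z}). For completeness we prove the cases needed. We claim no novelty for these two arguments.

\begin{proposition}[{\cite[Corollary 3]{S}}]
There is a free Boolean topological $F'$-group that is not a $P$-space if and only if there is a selective ultrafilter on $\omega$.
\end{proposition}

\begin{proof}
For a free filter $\mathcal U$ on $\omega$, let $Z_{\mathcal U}=\omega\cup\{\infty\}$. The points of $\omega$ are isolated, and the neighbourhoods of the base point $\infty$ are the sets $D\cup\{\infty\}$ with $D\in\mathcal U$. We identify $B=B(Z_{\mathcal U})$ with $[\omega]^{<\omega}$ under symmetric difference. For $D\in\mathcal U$, the universal property shows that $s\mapsto s\setminus D$ is a continuous homomorphism from $B$ to the discrete group $[\omega\setminus D]^{<\omega}$. So the subgroup $[D]^{<\omega}$ is open.

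Suppose $B(X)$ is an $F'$-space but not a $P$-space. Then $X$ is not a $P$-space, and Proposition \ref{bool} gives a free filter $\mathcal U$ for which $B$ is extremally disconnected. Given a colouring $[\omega]^2\to\{0,1\}$, let $O_i$ consist of those $s\in B$ with $|s|\ge2$ whose two least elements form a pair of colour $i$. The sets $O_0$ and $O_1$ are disjoint, and they are open because $\mathcal U$ contains all cofinite sets. So there is a neighbourhood $V$ of $0$ such that $V+V$ misses one of them. The set $\{n:\{n\}\in V\}$ belongs to $\mathcal U$ and is homogeneous. Colouring pairs by whether a given set $E\subset\omega$ separates them shows that $E$ or its complement belongs to $\mathcal U$. Thus $\mathcal U$ is a selective ultrafilter.

Conversely, let $\mathcal U$ be selective. For $T\subset B$ put
\[
T^*=\bigl\{s\in B:\{n:s+\{n\}\in T\}\in\mathcal U\bigr\}.
\]
Then $\operatorname{int}T\subset T^*\subset\overline T$ and $(B\setminus T)^*=B\setminus T^*$.

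We claim that $T\subset T^*$ implies that $T$ is open. By translation it suffices to assume $0\in T$ and show that $T$ is a neighbourhood of $0$. The sets
\[
E_i=\bigl\{n: s+\{n\}\in T\text{ for all }s\in T\text{ with }s\subset\{0,\dots,i\}\bigr\}
\]
belong to $\mathcal U$. Choose $D\in\mathcal U$ with $D\subset E_0$ such that $j\in E_i$ whenever $i<j$ are in $D$. Adding elements in increasing order shows that $[D]^{<\omega}\subset T$. This proves the claim.

Now let $O\subset B$ be open, and let $T$ be the least set with $O\subset T$ and $T^*\subset T$. Both $\overline O$ and $T^*$ also have these two properties, so $T\subset\overline O$ and $T=T^*$. By the claim, $T$ and its complement are open. Hence $\overline O=T$ is open, and $B$ is extremally disconnected. Being countable and nondiscrete, $B$ is not a $P$-space.
\end{proof}

\end{document}
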